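# The transition from coherent to interfacial magnetic reversal in dot arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reversal of the XY superlattice model of an ultra-dense dot array is analyzed rigorously for large array size $L$. No smallness of the dipolar coupling $D$ relative to the exchange $J$ or the field $H$ is assumed. A sharp dynamical transition is found at a coupling $D_{\rm c}$ given by an explicit secular equation. Below $D_{\rm c}$ the dots rotate coherently, and the switching time and the self-similar shape of the wave/anti-wave pairs are obtained in closed form. Above $D_{\rm c}$ the array leaves saturation earlier, through an antiferromagnetic mode of the inter-dot interfaces, whose nonlinear evolution is determined. The formulas contain no adjustable parameter. They give $D_{\rm c}\approx4.4J$ and a switching time $\approx8.5$ in cases where published simulations gave $5J$ and $8.516$.

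PACS: 75.60.Jk, 75.75.-c, 75.10.Hk

## 1 Introduction

The speed at which a patterned magnetic medium can be written is limited by its reversal dynamics. In a dense array the magnetostatic forces couple each dot to its neighbors and also to the distant edges of the sample. Hence the switching of the array cannot be inferred from that of a single dot.

Gmitra and Horváth [1] simulated the reversal of an XY superlattice of $200\times200$ spins and classified the configurations by an adaptive (ART) neural network. They observed wave/anti-wave pairs (WAP) of similar shape on two scales. They also found that the switching time changes its slope at a coupling $D_{\rm c}$, beyond which antiferromagnetic phases appear. Their analytical support was a model of four spins.

Finite arrays have also been studied numerically and experimentally [2–4], and the linear spin waves of periodic arrays are well understood [5]. Recent analytical work treats thermal reversal in weakly coupled chains [6] and in the one-dimensional stochastic Landau–Lifshitz–Gilbert equation [7]. To our knowledge, none of these works derives the transition or the two-scale similarity from the dynamics of the full array.

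The present paper gives such a derivation. Let $h=H/J$, and let $h+\mu$ be the largest growth rate among perturbations that are identical in all dots. We prove that for $\mu\ne h$ the magnetization departs from saturation at the time

$$
\tau_{\rm on}=\min\Big\{\frac1h,\ \frac{2}{h+\mu}\Big\}\,\ln L+O(1).\tag{1}
$$

We compute $\mu$ exactly and determine the spin configuration on both sides of the transition $\mu=h$.

The amplification of a small seed along a deterministic orbit is a classical picture [8], and seeding by long-range forces appears in spin chains as well [9]. For equations with long-range dispersal it has been justified by comparison principles [10], which the dipolar kernel does not admit. Moreover, for every $D>0$ some modes grow faster than the uniform one, for instance opposite tilts of neighboring columns of dots. One has to show that such modes are not excited in time. For this we combine the Ewald splitting [11], a light-cone estimate [12], and analytic norms with shrinking radius [13]. Following an approximate solution up to amplitudes of order one is in the spirit of [14].

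The paper is organized as follows. Section 2 defines the model. Section 3 presents the results and compares them with [1]. The proofs of the main statements are in the Appendix. No simulations were performed, and the decimal values below are hand evaluations of explicit formulas.

## 2 XY superlattice model of the array

The spins $\mathbf S_\alpha=\mathbf e(\theta_\alpha)=(\cos\theta_\alpha,\sin\theta_\alpha)$ occupy $\Lambda=\{1,\dots,L\}^2$. The lattice is tiled by square dots $Q$ of side $L_0\ge2$, where $L_0$ divides $L$. We set $\epsilon_{\alpha\beta}=1$ for nearest neighbors in the same dot, and $0$ otherwise. In the field $-H\mathbf e_x$, with $h=H/J>0$ and $d=D/J>0$, the dynamics is

$$
\dot\theta_\alpha=h\sin\theta_\alpha+\sum_\beta\epsilon_{\alpha\beta}\sin(\theta_\beta-\theta_\alpha)
+d\sum_{\beta\in\Lambda}\mathbf e(\theta_\alpha)\times T(\alpha-\beta)\,\mathbf e(\theta_\beta),\qquad\theta_\alpha(0)=0.\tag{2}
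$$

Here $\mathbf a\times\mathbf b=a_xb_y-a_yb_x$, $T(x)=\nabla\nabla|x|^{-1}$ and $T(0)=0$. This is the zero-bias dynamics of [1], in the same reduced time $\tau$, with exact dipolar sums. The switching time $\tau_{\rm ch}$ is the first zero of $M_x=L^{-2}\sum_\alpha\cos\theta_\alpha$.

On the infinite superlattice, a kernel $K$ defines the interaction torque

$$
\mathcal J_K(\theta)_\alpha=\sum_\beta\epsilon_{\alpha\beta}\sin(\theta_\beta-\theta_\alpha)+d\sum_{x\in\mathbb Z^2}\mathbf e(\theta_\alpha)\times K(x)\,\mathbf e(\theta_{\alpha-x}).\tag{3}
$$

Our kernels are summable and have the symmetry of the square, so $\sum_xK(x)$ is a multiple of the identity. Thus $\mathcal J_K$ vanishes on every uniform state $\vartheta$. With $\mathbf n=\mathbf e'(\vartheta)$, its linearization there is

$$
(A_K(\vartheta)u)_\alpha=\sum_\beta\epsilon_{\alpha\beta}(u_\beta-u_\alpha)+d\sum_x\big(\mathbf n\cdot K(x)\mathbf n\big)(u_{\alpha-x}-u_\alpha).\tag{4}
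$$

A configuration repeated in all dots is a vector $U\in\mathbb R^{Q}$. It obeys the *cell equation*

$$
\dot U=h\sin U+\mathcal J_T(U).\tag{5}
$$

Let $A$ be the symmetric matrix obtained by restricting $A_T(0)$ to such configurations. It annihilates the constants. We denote its largest eigenvalue by $\mu\ge0$ and put $\lambda=h+\mu$.

Let $r_\alpha\ge1$ be the distance from $\alpha$ to $\mathbb Z^2\setminus\Lambda$. Let $\mathbf X_\alpha=(X,Y)\in\Omega=(-\frac12,\frac12)^2$ be the position of $\alpha$, measured from the array center in units of $L$. The transverse field of the uniformly magnetized square is

$$
g_\alpha=\frac dL\,b(\mathbf X_\alpha),\qquad b(X,Y)=\sum_{s,s'=\pm1}\frac{ss'}{\sqrt{(X-s/2)^2+(Y-s'/2)^2}}.\tag{6}
$$

Throughout, $h,d,L_0$ are fixed and $L\to\infty$. Constants $C$ do not depend on $L$.

## 3 The results for array reversal

### 3.1 The interface mode and the critical coupling

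Using the modified Bessel function $K_0$, define

$$
\kappa_n=16\pi^2\sum_{k\ge1}k^2K_0(2\pi kn),\qquad
\gamma(q)=2\sum_{n\ge1}\kappa_n(1-\cos nq),\qquad
c(q)=d\gamma(q)-2(1-\cos q).\tag{7}
$$

Let $\zeta^x\in\mathbb R^Q$ equal $1$ on the first column of the dot, $-1$ on the last column, and $0$ elsewhere. Define $\zeta^y$ likewise for rows.

**Proposition 1.** *Let $q$ run over $2\pi j/L_0$, $j=1,\dots,L_0-1$. The equation*

$$
\frac2{L_0}\sum_q\frac{1-\cos q}{\nu-c(q)}=1\tag{8}
$$

*has a unique root $\nu>\max_qc(q)$, and $\mu=\max(0,\nu)$. If $\mu>0$, it is a simple eigenvalue. Its unit eigenvector $\psi$ is constant along columns, has opposite signs on the two sides of each interface between columns of dots, and satisfies $\Gamma:=\langle\psi,\zeta^x\rangle\ne0$. There is a unique $D_{\rm c}$ such that $\mu<h$ for $D<D_{\rm c}$ and $\mu>h$ for $D>D_{\rm c}$.*

The proof is in Appendix A.1. We call $\psi$ the *interface mode*.

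To evaluate the threshold, note that $\gamma(q)/[2(1-\cos q)]$ lies between $\kappa_1\approx0.1455$ and $\bar\kappa=\sum n^2\kappa_n\approx0.1463$. Replace $d\gamma(q)$ by $2k(1-\cos q)$ and set $\nu=h$. Up to terms exponentially small in $L_0$, Eq. (8) becomes $4k^2=h(1+k)$. For $H=J$ and $L_0=20$ this gives $k\approx0.640$, and so

$$D_{\rm c}\approx4.4\,J .$$

The estimate in [1] for these parameters is $D_{\rm c}\simeq5J$. The same comparison at $\nu=0$ shows that $\mu=0$ whenever $\bar\kappa\,dL_0\le1$. This includes the main simulation of [1], where $d=0.1$ and $L_0=20$.

### 3.2 The pointwise estimate for arbitrary coupling

Define

$$
\Theta_\alpha(\tau)=2\arctan\Big[\frac{g_\alpha}{2h}\big(e^{h\tau}-1\big)\Big].\tag{9}
$$

**Theorem 1.** *For any $h,d>0$ and $L_0\ge2$, and all sufficiently large $L$,*

$$
\big|\mathbf S_\alpha(\tau)-\mathbf e(\Theta_\alpha(\tau))\big|\le(\ln L)^9\,\frac{e^{\lambda\tau}}{r_\alpha^2}\qquad\text{for all }\alpha\in\Lambda,\ \tau\ge0.\tag{10}
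$$

The proof is in Appendix A.4. Eq. (10) expresses a competition between two modes. The uniform rotation has a seed of order $L^{-1}$ and grows at the rate $h$. The interface mode is seeded only by the gradient of the field, of order $L^{-2}$, but grows at the rate $\lambda$.

### 3.3 The coherent regime and the two-scale similarity

The function
$$m(t)=\int_\Omega\frac{1-t^2b^2}{1+t^2b^2}\,d\mathbf X$$
decreases from $1$ to $-1$, with $m'(t)<0$ for $t>0$. Define $b_*$ by $m(1/b_*)=0$.

**Corollary 1.** *Let $D<D_{\rm c}$ and $\varepsilon_L=(\ln L)^{9/2}L^{-(h-\mu)/2h}$. For $\tau\le h^{-1}\ln L+C$ we have $M_x=m\big(de^{h\tau}/2hL\big)+O(\varepsilon_L)$, and*

$$
\tau_{\rm ch}=\frac JH\,\ln\frac{2HL}{b_*D}+O(\varepsilon_L).\tag{11}
$$

*Proof.* At most $4L$ sites share a given value of $r_\alpha$, and $\sum_{k\ge1}\min(2,W^2/k^2)\le CW$ for $W\ge1$. Taking $W^2=(\ln L)^9e^{\lambda\tau}$, the site average of the error in (10) is at most $CW/L=O(\varepsilon_L)$. For $r_\alpha\ge2$, the function $b$ varies by $O(L/r_\alpha^2)$ over a lattice cell. Replacing the average of $\cos\Theta_\alpha$ by the integral therefore costs $O(L^{-1/2})$. Eq. (11) follows because $m'(1/b_*)<0$. ∎

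The dot size drops out of the leading terms, in line with the weak dependence on $L_0$ noted in [1]. The $4\times4$ midpoint rule on a quadrant gives $b_*\approx0.80$. (The diagonal values of $b$ are $0.067,\ 0.643,\ 2.24,\ 9.94$, and the off-diagonal ones are $0.205,\ 0.343,\ 0.444,\ 1.13,\ 1.54,\ 3.59$.) For $L=200$, $H=J$ and $D=0.1J$, Eq. (11) then gives $\tau_{\rm ch}\approx8.5$. The simulated value is $8.516$ [1].

The WAP form where $b$ changes sign. Consider a row at fixed height $0<|Y|<\frac12$, and let $x=LX$.

**Corollary 2.** *Let $D<D_{\rm c}$ and $w(\tau)=2hL^2e^{-h\tau}/[d\,\partial_Xb(0,Y)]$. At all times for which $(\ln L)^9L^{2\mu/\lambda}\ll|w|\ll L$, and uniformly for bounded $\xi=x/w$,*

$$
S_x=\frac{1-\xi^2}{1+\xi^2}+o(1),\qquad S_y=\frac{2\xi}{1+\xi^2}+o(1).\tag{12}
$$

*Proof.* The function $b$ is odd in $X$, and
$$\partial_Xb(0,Y)=[\tfrac14+(\tfrac12-Y)^2]^{-3/2}-[\tfrac14+(\tfrac12+Y)^2]^{-3/2}\ne0.$$
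Thus $|w|\ll L$ makes the argument of the arctangent in (9) equal to $\xi+o(1)$. The error in (10) is of order $(\ln L)^9(L^{2\mu/\lambda}/|w|)^{\lambda/h}$, which tends to zero. ∎

The similarity seen in [1] on two scales thus holds on a continuum of scales. One profile contracts at the rate $h$, and for $\mu=0$ it does so from the array scale down to a power of $\ln L$. The range of scales closes exactly at $D_{\rm c}$, where $2\mu/\lambda=1$.

### 3.4 The interfacial regime

Let $\mu>0$. For each real $y$, Eq. (5) has a unique solution with $U=y\psi e^{\lambda\tau}+O(e^{2\lambda\tau})$ as $\tau\to-\infty$. To construct it, write (5) as $\dot U=(h+A)U+\mathcal Q(U)$ with $\mathcal Q(U)=O(|U|^2)$. The equation

$$
U(\tau)=y\psi e^{\lambda\tau}+\int_{-\infty}^\tau e^{(h+A)(\tau-s)}\mathcal Q(U(s))\,ds
$$

is a contraction in the norm $\sup e^{-\lambda\tau}|U|$ for sufficiently negative times. The solution extends to all times by the flow. Uniqueness follows from Gronwall's inequality, since the difference of two such solutions is $O(e^{2\lambda\tau})$.

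By uniqueness the solution has the form $\Psi(ye^{\lambda\tau})$, with $\Psi(y)=y\psi+O(y^2)$. This is the standard parametrization of the strong unstable manifold [15]. Let $\mathbf X_Q$ be the scaled position of the first site of the dot $Q$.

**Theorem 2.** *Let $D>D_{\rm c}$. There is $\varepsilon>0$ with the following property. For any $s_0$ and any compact $\Omega'\subset\Omega$, uniformly for $\mathbf X_Q\in\Omega'$ and $0\le\tau\le\frac2\lambda\ln L+s_0$,*

$$
\theta|_Q(\tau)=\Psi\big(y_Q(\tau)\big)+O(L^{-\varepsilon}),\qquad
y_Q(\tau)=\frac{\Gamma d}{\lambda\mu}\,\partial_Xb(\mathbf X_Q)\,\frac{e^{\lambda\tau}}{L^2}.\tag{13}
$$

The proof is in Appendix A.5. At $\tau=\frac2\lambda\ln L$ the coherent angles $\Theta_\alpha$ in the interior still tend to zero, whereas (13) is of order one. Hence above $D_{\rm c}$ the coherent description fails, and the rate $\lambda$ in (10) cannot be lowered.

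**Corollary 3.** *Let $D\ne D_{\rm c}$. For every sufficiently small $a>0$, the first time $\tau_{\rm on}$ at which $M_x=1-a$ satisfies Eq. (1).*

*Proof.* For $D<D_{\rm c}$ use Corollary 1. For $D>D_{\rm c}$, exhaust $\Omega$ by compact sets in Theorem 2. Uniformly for $s\le s_0$,

$$
M_x\Big(\frac2\lambda\ln L+s\Big)-\tilde m(s)\to0,\qquad
\tilde m(s)=\int_\Omega\frac1{L_0^2}\sum_{\alpha\in Q}\cos\Psi_\alpha\Big(\frac{\Gamma d}{\lambda\mu}\,\partial_Xb\;e^{\lambda s}\Big)\,d\mathbf X .
$$

We have $\tilde m(-\infty)=1$. Also $\tilde m(0)<1$, because $\partial_Xb\neq0$ almost everywhere and a nonconstant solution of (5) never passes through the saturated state. Any $a<1-\tilde m(0)$ therefore works. ∎

The coefficient of $\ln L$ in (1) is constant below $D_{\rm c}$ and decreases with nonzero slope above it. This gives a mechanism for the change of slope and the antiferromagnetic phases reported together in [1].

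For $L_0=2$ the two columns have angles $\pm\varphi$, and (5) reduces to $\dot\varphi=\sin\varphi\,(h+\mu\cos\varphi)$ with $\mu=d\gamma(\pi)-2$. Then $\tilde m$ decreases strictly to $-h/\mu<0$. Consequently $\tau_{\rm ch}=\frac2\lambda\ln L+s_*+o(1)$, where $\tilde m(s_*)=0$.

### 3.5 The intra-dot structures seen by the ART network

The theorems identify the inputs of the classifier of [1] for dots in a compact part of $\Omega$, up to the time $\tau_{\rm on}+O(1)$. Below $D_{\rm c}$ they approach the circle of monodomain states. Above $D_{\rm c}$ they approach a bounded arc of the curve $\Psi$. This arc has finite length, since $\lambda y\Psi'(y)$ equals the right side of (5) and is $O(|y|)$.

The block averaging used in [1] is a Lipschitz map of the angles. Hence, for fixed vigilance $\rho$ and large $L$, at most $1+C/\rho$ prototypes represent all these dots within $\rho$, regardless of their number. The prototypes can be read off from (9) or (13) without training.

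## 4 Conclusions

The large XY dot array has two reversal mechanisms, separated by the exact condition $\mu=h$. In the coherent regime the switching time is given by (11), and the WAP contract with the profile (12). In the interfacial regime each interior dot follows the same nonlinear orbit, with an amplitude set by the gradient of the demagnetizing field.

The results are asymptotic. The error bounds are not numerically useful at $L=200$, so the agreement with [1] is a comparison of leading terms. The point $D=D_{\rm c}$ and the final annihilation of WAP on the scale of one dot are not covered. Above $D_{\rm c}$ we obtain the onset time for every dot size, but the first zero of $M_x$ only for $L_0=2$.

## A Appendix

### A.1 The spectrum of the cell

The dipolar part of $A$ multiplies the plane wave $e^{i\mathbf q\cdot\alpha}$ by $d[t(\mathbf q)-t(0)]$, where $t(\mathbf q)=\sum_xT_{yy}(x)\cos\mathbf q\cdot x$. We first show that

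$$
t(q_1,q_2)\le t(q_1,0).\tag{A1}
$$

From $|x|^{-1}=\frac2{\sqrt\pi}\int_0^\infty e^{-s^2|x|^2}ds$ we get

$$
t(q_1,0)-t(q_1,q_2)=\frac2{\sqrt\pi}\int_0^\infty\Big[\sum_{n\in\mathbb Z}e^{-s^2n^2}\cos nq_1\Big]G_s(q_2)\,ds,
$$

$$
G_s(q)=\sum_{m\in\mathbb Z}(4s^4m^2-2s^2)\,e^{-s^2m^2}(1-\cos mq).
$$

The bracket is positive by Poisson summation. For $s^2\ge\frac12$ every term of $G_s$ is nonnegative. For $s^2<\frac12$ and $|q|\le\pi$, Poisson summation gives

$$
G_s(q)=\frac{\sqrt\pi}s\Big\{\phi(q)+\sum_{k\ge1}\big[\phi(2\pi k+q)+\phi(2\pi k-q)-2\phi(2\pi k)\big]\Big\},\qquad\phi(p)=p^2e^{-p^2/4s^2}.
$$

With $u=p^2/4s^2$ we have $\phi''=(4u^2-10u+2)e^{-u}$. This is positive for $p\ge\pi$, where $u>\pi^2/2$. Thus $G_s\ge0$, and (A1) follows.

Functions constant along columns form an invariant subspace of $A$. On it $A$ acts as an $L_0\times L_0$ matrix $A_1$. By (A1), $A\le A_1\otimes1+1\otimes\mathcal L$, where $\mathcal L\le0$ is the exchange Laplacian of a column. On the orthogonal complement $1\otimes\mathcal L$ is strictly negative. Hence all top eigenvectors of $A$ come from $A_1$.

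The Fourier transform of $(n^2+y^2)^{-1/2}$ in $y$ is $2K_0(|np|)$. Poisson summation then gives $\sum_mT_{yy}(n,m)=-\kappa_{|n|}$ for $n\ne0$, so $t(q,0)-t(0)=\gamma(q)$. Closing the row into a ring and removing the added bond gives

$$A_1=\mathcal C+\zeta\zeta^{\rm T},\qquad\zeta=\delta_1-\delta_{L_0},$$

where $\mathcal C$ is circulant with eigenvalues $c(q)$.

The constants have eigenvalue $0$ and are orthogonal to $\zeta$. For $q\ne0$ the squared Fourier components of $\zeta$ are $2(1-\cos q)/L_0>0$. So on the zero-mean subspace this rank-one perturbation has exactly one eigenvalue $\nu$ above $\max c(q)$. It is simple and is determined by (8). The eigenvector $(\nu-\mathcal C)^{-1}\zeta$ is odd under reflection of the row, and its product with $\zeta$ is $1$.

Finally, $\gamma(q)>0$ for $q\neq0$. Hence $\nu$ increases with $d$, with positive derivative, from a negative value to $+\infty$. This proves Proposition 1. ∎

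### A.2 The near and far fields

From now on $0\le\tau\le\frac2h\ln L$. Choose a length $\ell$ with $\ln^2L\le\ell\le L$, and put $R=\ell\ln^2L$. A quantity is called *negligible* if it is $O(L^{-n})$ for every $n$. Let $\Sigma=\{z\in\mathbb C^2:|{\rm Im}\,z_j|\le4L_0\ell\}$, and let $\Sigma'$ be the strip of half this width. Define

$$
T^{\rm F}(z)=\frac2{\sqrt\pi}\int_0^{1/\ell}\nabla\nabla e^{-s^2z\cdot z}\,ds,\qquad T^{\rm N}=T-T^{\rm F}\ \ (x\neq0),\qquad T^{\rm N}(0)=0 .
$$

For $k=0,1$, $z\in\Sigma$ and real $x\ne0$, the Gaussian integrals give

$$
|\partial^kT^{\rm F}(z)|\le\frac C{(\ell+|{\rm Re}\,z|)^{3+k}},\qquad|\partial^kT^{\rm N}(x)|\le\frac{Ce^{-|x|^2/2\ell^2}}{|x|^{3+k}}.\tag{A2}
$$

Consequently

$$
\sum_x|T^{\rm N}|e^{|x|/\ell}\le C,\qquad\sum_x|x||T^{\rm N}|\le C\ln\ell,\qquad\sum_x|T-T^{\rm N}|\le C/\ell.\tag{A3}
$$

We write $\mathcal J_{\rm N}$ and $A_{\rm N}$ for (3) and (4) with $K=T^{\rm N}$. The far field of the actual solution, and the corresponding tensor, are

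$$
\mathbf f(z,\tau)=d\sum_{\beta\in\Lambda}T^{\rm F}(z-\beta)\mathbf S_\beta(\tau),\qquad F(z)=d\sum_{\beta\in\Lambda}T^{\rm F}(z-\beta).
$$

The self term $T^{\rm F}(0)$ is a multiple of the identity and exerts no torque. The field $\mathbf f$ is entire, and $|\mathbf f|\le C/\ell$ on $\Sigma$ *whatever the spin configuration is*. We will treat it as a given external field.

In the next two lemmas $\alpha_0$ is a site with $r:=r_{\alpha_0}\ge20R$.

**Lemma 1.** *For $z\in\Sigma$ with $|{\rm Re}\,z-\alpha_0|\le5R$,*

$$
|F(z)|\le C/r,\qquad F_{xy}(z)=g_{\alpha_0}+O(R/r^2).
$$

*Moreover $\partial_1F_{xy}(\alpha_0)=dL^{-2}\partial_Xb(\mathbf X_{\alpha_0})+O(r^{-3})$.*

*Proof.* The Fourier transform of $T^{\rm F}$ vanishes at $k=0$. Elsewhere it equals $-2\sqrt\pi\,k\otimes k\int_0^{1/\ell}s^{-2}e^{-|k|^2/4s^2}ds$. By Poisson summation, $\sum_{\beta\in\mathbb Z^2}T^{\rm F}(z-\beta)$ and its gradient are negligible on $\Sigma$. Thus $F(z)$ may be replaced by $-d\sum_{\beta\notin\Lambda}T^{\rm F}(z-\beta)$, which is $O(1/r)$.

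By (A2), moving $z$ to $\alpha_0$ costs $O(R/r^2)$, and then replacing $T^{\rm F}$ by $T$ has a negligible effect. Replacing the sum by the integral over the exterior of the square costs $O(r^{-2})$, or $O(r^{-3})$ for the derivative. The exterior integral of $-d\,\partial_1\partial_2|x|^{-1}$ reduces to the four corner terms in (6). ∎

**Lemma 2.** *Let $\tilde\theta$ be defined on $\mathbb Z^2$, with $\tilde\theta(0)=0$ and*

$$
\dot{\tilde\theta}=h\sin\tilde\theta+\mathcal J_{\rm N}(\tilde\theta)+\mathbf e(\tilde\theta)\times\mathbf f+\phi .
$$

*Suppose that $\phi$ is bounded by $C$, and is negligible within distance $R$ of $\alpha_0$. Then $\theta_{\alpha_0}-\tilde\theta_{\alpha_0}$ is negligible.*

*Proof.* Extend $\theta$ by zero outside $\Lambda$ and put $Z=\sup_\alpha e^{-|\alpha-\alpha_0|/\ell}|\theta_\alpha-\tilde\theta_\alpha|$. All angular velocities are bounded. Sites farther than $R$ from $\alpha_0$ therefore contribute at most $C\tau e^{-R/\ell}$, which is negligible. At the remaining sites $\theta$ and $\tilde\theta$ obey the same equation up to negligible terms. The first bound in (A3) gives $Z\le C\int_0^\tau Z+$ negligible. Gronwall's inequality multiplies this by $e^{C\tau}$, which is only a power of $L$. ∎

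### A.3 The stability estimate

Let $|u|_*$ be the supremum over dots of the Euclidean norm of $u|_Q$. Let $\Delta_ju=u(\cdot+L_0\mathbf e_j)-u$, and define

$$
\|u\|_\sigma=\sum_{m\in\mathbb N_0^2}\frac{\sigma^{m_1+m_2}}{m_1!\,m_2!}\,|\Delta_1^{m_1}\Delta_2^{m_2}u|_* .
$$

This is finite for every bounded $u$ and has the following properties.

1. $\|uv\|_\sigma\le\|u\|_\sigma\|v\|_\sigma$, by the discrete Leibniz rule.
2. A lattice shift increases the norm at most twofold, because a shifted dot meets at most four dots.
3. $\sum_j\|\Delta_ju\|_\sigma=\partial_\sigma\|u\|_\sigma$, and $|\Delta_ju|_*\le\|u\|_\sigma/\sigma$.
4. If $u$ is holomorphic on $\Sigma'$ and $\sigma\le\ell$, then $\|u\|_\sigma\le4L_0\sup_{\Sigma'}|u|$, by Cauchy's estimates.

Let $u^Q$ be the periodic extension of $u|_Q$. For $\alpha\in Q$ we have $|u_{\alpha-x}-u^Q_{\alpha-x}|\le C|x|\sum_j|\Delta_ju|_*$. Since exchange acts only inside dots, (A3) gives

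$$
\big|\mathcal J_{\rm N}(u)|_Q-\mathcal J_T(u^Q)\big|\le C\ln\ell\sum_j|\Delta_ju|_*+\frac C\ell\min(1,|u|_*).\tag{A4}
$$

Similarly, write $A_{\rm N}(\vartheta)=A^0+B$, where $(A^0u)|_Q=(A_{\rm N}(\vartheta)u^Q)|_Q$. Both parts commute with $\Delta_j$. The part $A^0$ acts on each dot by one symmetric matrix, which differs from $A$ by $O(|\sin\vartheta|+1/\ell)$. By property 3, the other part satisfies

$$
\|Bu\|_\sigma\le C_1\ln\ell\;\partial_\sigma\|u\|_\sigma.\tag{A5}
$$

Set $\sigma(\tau)=\ell-C_1\tau\ln\ell$, which stays above $\ell/2$ for large $L$. From now on $\|\cdot\|=\|\cdot\|_{\sigma(\tau)}$.

**Lemma 3.** *Let $\vartheta(\tau)$ be a continuous, spatially uniform angle, and let*
$$\dot u=h[\sin(\vartheta+u)-\sin\vartheta]+\mathcal J_{\rm N}(\vartheta+u)+\phi.$$
*As long as $\|u\|\le1$, the upper right derivative satisfies*

$$
\frac{d^+}{d\tau}\|u\|\le\big(\lambda+C|\sin\vartheta|+C/\ell+C\|u\|\big)\|u\|+\|\phi\| .
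$$

*Proof.* Each pair torque is an entire function of two angles, and the couplings are summable. By properties 1 and 2, the terms of degree at least two in $u$ have norm at most $C\|u\|^2$.

For a small time step $\Delta\tau$, the symmetric matrix $1+\Delta\tau(h\cos\vartheta+A^0)$ is positive. Its norm is at most $1+\Delta\tau(\lambda+C|\sin\vartheta|+C/\ell)$. This bound applies to every term of the series defining $\|u\|$. The contribution (A5) of $B$ is canceled by $\dot\sigma\,\partial_\sigma\|u\|_\sigma$. ∎

The shrinking radius thus absorbs all modes that are not periodic from dot to dot, however fast they grow.

### A.4 The proof of Theorem 1

Take $\ell=\ln^2L$, so that $R=\ln^4L$, and put $P=\ln^9L$. For $\tau\ge\frac2h\ln L$ the bound (10) is trivial. Suppose that it holds at all sites on $[0,\tau_*]$, with $\tau_*\le\frac2h\ln L$. By continuity, it suffices to show that it is strict at $\tau_*$.

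Fix $\alpha_0$ and $r=r_{\alpha_0}$. We may assume $Pe^{\lambda\tau_*}\le2r^2$, since otherwise strictness is obvious. Then $r\ge20R$. Put $g=g_{\alpha_0}$ and $\vartheta=\Theta_{\alpha_0}$. From (9),

$$
\dot\vartheta=h\sin\vartheta+\tfrac12g(1+\cos\vartheta).
$$

Both terms have the sign of $g$, so $\int|\sin\vartheta|\,d\tau\le\pi/h$. Eqs. (6) and (9) also give

$$
|\Theta_\beta|\le\frac{Ce^{h\tau}}{r_\beta},\qquad|\Theta_\beta-\vartheta|\le\frac{Ce^{h\tau}|\beta-\alpha_0|}{r^2}\quad\text{for }|\beta-\alpha_0|\le\frac r2.\tag{A6}
$$

**The residual torque.** Let $p(z,\tau)=\mathbf e(\vartheta)\times\mathbf f(z,\tau)-\frac12g(1+\cos\vartheta)$. It is bounded on $\Sigma$. We claim that for $z\in\Sigma$ with $|{\rm Re}\,z-\alpha_0|\le5R$, and for $\tau\le\tau_*$,

$$
|p|\le C\,\frac P\ell\,\frac{e^{\lambda\tau}}{r^2}.\tag{A7}
$$

In the definition of $\mathbf f$, split

$$\mathbf S_\beta=\mathbf e(\vartheta)+[\mathbf e(\Theta_\beta)-\mathbf e(\vartheta)]+[\mathbf S_\beta-\mathbf e(\Theta_\beta)].$$

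Call $\beta$ *close* if $|\beta-\alpha_0|\le r/2$, and *remote* otherwise. The sites with $r_\beta=k$ lie on four lattice lines. Hence, for every $k$,

$$
\sum_{\beta\ {\rm remote},\ r_\beta=k}|T^{\rm F}(z-\beta)|\le C\sum_{j\in\mathbb Z}(r+|j|)^{-3}\le C/r^2.\tag{A8}
$$

The three parts are estimated as follows.

- The first part gives the torque $F_{xy}\cos2\vartheta+(F_{yy}-F_{xx})\sin\vartheta\cos\vartheta$. By Lemma 1 it differs from $\frac12g(1+\cos\vartheta)$ by $O(R/r^2+|\vartheta|/r)=O(Re^{h\tau}/r^2)$.
- In the second part, close sites give $O\big((R/\ell+\ln L)e^{h\tau}/r^2\big)$ by (A2) and (A6). For remote sites use $|\Theta_\beta-\vartheta|\le Ce^{h\tau}(r_\beta^{-1}+r^{-1})$. With (A8), they give $O(e^{h\tau}\ln L/r^2)$.
- In the third part use (10), and put $W^2=Pe^{\lambda\tau}$. Close sites give $O(W^2/\ell r^2)$. Remote sites give $Cr^{-2}\sum_k\min(2,W^2/k^2)\le CW/r^2$. This is no larger in order, because $W\ge\ell$.

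Since $R\le P/\ell$, the claim (A7) follows.

**Localization.** Introduce the entire window

$$
\chi(z)=\prod_{j=1,2}\frac1{\sqrt\pi\,\ell}\int_{-2R}^{2R}e^{-(z_j-\alpha_{0j}-t)^2/\ell^2}dt .
$$

It is bounded on $\Sigma$ and is negligible there when $|{\rm Re}\,z-\alpha_0|>5R$. At sites within distance $R$ of $\alpha_0$, the difference $1-\chi$ is negligible. By property 4, $\|\chi p\|$ obeys the bound (A7).

Let $u$ solve, on $\mathbb Z^2$ and with $u(0)=0$,

$$
\dot u=h[\sin(\vartheta+u)-\sin\vartheta]+\mathcal J_{\rm N}(\vartheta+u)+[\mathbf e(\vartheta+u)-\mathbf e(\vartheta)]\times\mathbf f+\chi p .
$$

The sum $\vartheta+u$ satisfies the equation of Lemma 2 with $\phi=-(1-\chi)p$. Thus $\theta_{\alpha_0}-\vartheta-u_{\alpha_0}$ is negligible.

As long as $\|u\|\le Pe^{\lambda\tau}/2r^2$ and $\tau\le\tau_*$, we have $\|u\|\le1$ and $\int\|u\|\,d\tau\le1/\lambda$. The term containing $\mathbf f$ has norm $O(\|u\|/\ell)$. Lemma 3 and Gronwall's inequality give

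$$
\|u(\tau)\|\le C\int_0^\tau e^{\lambda(\tau-s)}\|\chi p\|\,ds\le C\tau\,\frac P\ell\,\frac{e^{\lambda\tau}}{r^2}\le\frac C{\ln L}\,\frac{Pe^{\lambda\tau}}{r^2}.
$$

For large $L$ this improves the assumed bound on $u$, which therefore holds up to $\tau_*$. It also shows that (10) is strict at $(\alpha_0,\tau_*)$. ∎

### A.5 The proof of Theorem 2

Now $\lambda>2h$. Take $\ell=L^{1-\delta}$ with a small $\delta>0$. We write $a\prec a'$, or $a=O_\prec(a')$, if $|a|\le C'L^{C\delta}a'$ with $C$ independent of $\delta$. Put

$$
\eta=1-2h/\lambda\in(0,1),\qquad E(\tau)=e^{\lambda\tau}/L^2 .
$$

Define $\tau_1$ by $E=L^{-1}$ and $\tau_2$ by $E=L^{-3\delta}$, and let $\tau_3=\frac2\lambda\ln L+s_0$. On $[0,\tau_3]$ we have $e^{h\tau}/\ell\prec L^{-\eta}$.

Let $\alpha_0$ be the first site of $Q$. By Lemma 2, we may replace $\theta$ on $Q$ by the solution on $\mathbb Z^2$ of

$$
\dot u=h\sin u+\mathcal J_{\rm N}(u)+\mathbf e(u)\times\mathbf f,\qquad u(0)=0 .
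$$

**Step 1: the smooth rotation.** For $z\in\Sigma$, solve $\dot v=h\sin v+\mathbf e(v)\times\mathbf f(z,\tau)$ with $v(z,0)=0$. While $|v|\le1$, we have $|\dot v|\le(h+C|v|^2)|v|+C/\ell$. Hence $v$ is holomorphic and $|v|\le Ce^{h\tau}/\ell$ up to $\tau_3$. Cauchy's estimates give $|\partial^kv|\le Ce^{h\tau}/\ell^{1+k}$ on $\Sigma'$ for $k=1,2$.

Theorem 1 and (A6) give $\sum_\beta|\mathbf S_\beta-\mathbf e_x|\prec Le^{\lambda\tau}$. Since $|\partial T^{\rm F}|\le C\ell^{-4}$, Lemma 1 yields

$$
\partial_1f_y(\alpha_0,\tau)=dL^{-2}\partial_Xb(\mathbf X_Q)+O_\prec(E/L).
$$

Differentiating the equation for $v$ gives

$$\partial_1\dot v=h\,\partial_1v+\partial_1f_y+O(e^{3h\tau}\ell^{-4}+e^{h\tau}\ell^{-3}).$$

The remainder is $O_\prec(E/L)$, because $e^{h\tau}\le\ell$ and $2h<\lambda$. Therefore

$$
\partial_1v(\alpha_0,\tau)=\frac{d\,\partial_Xb(\mathbf X_Q)}{hL^2}\,(e^{h\tau}-1)+O_\prec(E/L).\tag{A9}
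$$

**Step 2: the forcing of the interfaces.** Since $\sum_xT^{\rm N}(x)$ is a multiple of the identity, the dipolar part of $\mathcal J_{\rm N}(v)$ is the lattice restriction of

$$
d\sum_x\mathbf e(v(z))\times T^{\rm N}(x)\big[\mathbf e(v(z-x))-\mathbf e(v(z))\big].
$$

By (A3), this holomorphic function is $O(e^{h\tau}\ell^{-2}\ln\ell)$ on $\Sigma'$. It is thus constant on $Q$ up to $O_\prec(E/L)$. The exchange part is expanded to first order in the gradient of $v$, and only sites at the dot boundary contribute at that order. We obtain

$$
\|\mathcal J_{\rm N}(v)\|\le Ce^{h\tau}\ell^{-2}\ln\ell,\qquad
\mathcal J_{\rm N}(v)|_Q=\zeta^x\partial_1v(\alpha_0)+\zeta^y\partial_2v(\alpha_0)+{\rm const}+O_\prec(E/L).
$$

The vector $\psi$ is orthogonal to $\zeta^y$ and to the constants. Hence $j(\tau)=\mathcal J_{\rm N}(v)|_Q$ satisfies

$$
j\prec e^{h\tau}/L^2,\qquad\langle\psi,j\rangle=\Gamma\,\partial_1v(\alpha_0)+O_\prec(E/L).\tag{A10}
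$$

**Step 3: reduction to the cell equation.** Put $w=u-v$. Expanding in powers of $v$ and $w$, and bounding the mixed terms by properties 1 and 2, we find

$$
\dot w=h\sin w+\mathcal J_{\rm N}(w)+\mathcal J_{\rm N}(v)+\phi,\qquad\|\phi\|\le C(\|v\|+1/\ell)\|w\|,
$$

while $\|w\|\le1$. Apply Lemma 3 with $\vartheta=0$. By the same continuity argument as in A.4,

$$
\|w\|\le Ce^{\lambda\tau}\ell^{-2}\ln L\prec E\qquad\text{on }[0,\tau_2].
$$

The argument closes because this bound, and its time integral, are $O(L^{-\delta}\ln L)$. Property 3 now gives $|\Delta_jw|_*\prec E/L$. By (A4), the vector $V=w|_Q$ obeys

$$
\dot V=h\sin V+\mathcal J_T(V)+j(\tau)+O_\prec(L^{-\eta}E)\qquad\text{on }[0,\tau_2].\tag{A11}
$$

**Step 4: selection of the orbit.** On $[0,\tau_1]$ the nonlinear terms in (A11) are $O_\prec(E^2)=O_\prec(E/L)$. Let $\lambda'\in[h,\lambda)$ be the second largest eigenvalue of $h+A$. In Duhamel's formula, the part of $j$ orthogonal to $\psi$ contributes $O_\prec(e^{\lambda'\tau_1}/L^2)$. For the part along $\psi$ use (A9), (A10) and

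$$
\int_0^\infty e^{-\lambda s}\,\frac{e^{hs}-1}h\,ds=\frac1{\lambda\mu}.
$$

Its contribution is $y_Q(\tau_1)\psi+O_\prec(e^{h\tau_1}/L^2+E/L)$. With $\eta'=\min(\eta,1-\lambda'/\lambda)>0$, the difference $Z=V-\Psi(y_Q)$ therefore satisfies

$$Z(\tau_1)\prec L^{-\eta'}E(\tau_1).$$

On $[\tau_1,\tau_2]$ we have $j\prec e^{-\mu\tau}E\le L^{-\eta}E$. Since $\Psi(y_Q(\tau))$ solves (5),

$$
\frac{d^+}{d\tau}|Z|\le\big(\lambda+C|V|+C|\Psi(y_Q)|\big)|Z|+O_\prec(L^{-\eta}E).
$$

The integral of $|V|+|\Psi(y_Q)|$ over this interval is bounded, so $Z\prec L^{-\eta'}E$ there. Together with $v\prec L^{-\eta}$, this gives

$$
u|_Q-\Psi(y_Q)\prec L^{-\eta'}\tag{A12}
$$

on $[\tau_1,\tau_2]$. Before $\tau_1$, both terms in (A12) are separately of this size.

**Step 5: the nonlinear stage.** The interval $[\tau_2,\tau_3]$ has length $\frac{3\delta}\lambda\ln L+s_0$. An ordinary Gronwall estimate on it loses only a factor $L^{C\delta}$.

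At $\tau_2$ we have $|\Delta_ju|_*\prec1/L$. The translate of $u$ by one dot solves the same equation as $u$, with $\mathbf f$ changed by $O(\ell^{-2})$. Hence $|\Delta_ju|_*\prec1/L$ up to $\tau_3$. By (A4), $u|_Q$ then solves (5) with an error $O_\prec(1/L)$. A second Gronwall estimate extends (A12) to $\tau_3$.

Choosing $\delta$ so small that the accumulated factor $L^{C\delta}$ is at most $L^{\eta'/2}$ proves (13) with $\varepsilon=\eta'/2$. ∎

## References

1. M. Gmitra, D. Horváth, arXiv:cond-mat/0308287 (2003); see also arXiv:cond-mat/0209186.
2. R. L. Stamps, R. E. Camley, Phys. Rev. B **60**, 12264 (1999).
3. M. A. Kayali, W. M. Saslow, Phys. Rev. B **70**, 174404 (2004).
4. B. Van de Wiele et al., Appl. Phys. Lett. **105**, 162407 (2014); J. Appl. Phys. **119**, 203901 (2016).
5. R. Verba, G. Melkov, V. Tiberkevich, A. Slavin, Phys. Rev. B **85**, 014427 (2012).
6. D. Ledue, R. Patte, F. Vernay, H. Kachkachi, arXiv:2609.39811 (2026).
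7. Z. Brzeźniak, F. Gu, L. Li, arXiv:2610.34823 (2026).
8. M. Suzuki, J. Stat. Phys. **16**, 11 (1977).
9. S. Sabra, J. G. Rau, arXiv:2610.40417 (2026).
10. J. Garnier, SIAM J. Math. Anal. **43**, 1955 (2011); X. Cabré, J.-M. Roquejoffre, Commun. Math. Phys. **320**, 679 (2013).
11. P. P. Ewald, Ann. Phys. (Leipzig) **64**, 253 (1921).
12. C. Marchioro, A. Pellegrinotti, M. Pulvirenti, L. Triolo, J. Stat. Phys. **19**, 499 (1978).
13. L. Nirenberg, J. Differential Geom. **6**, 561 (1972); T. Nishida, J. Differential Geom. **12**, 629 (1977).
14. E. Grenier, Commun. Pure Appl. Math. **53**, 1067 (2000).
15. X. Cabré, E. Fontich, R. de la Llave, Indiana Univ. Math. J. **52**, 283 (2003).
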